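\documentclass[12pt]{amsart}

\usepackage{a4,amsmath,amssymb}
\usepackage{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\leqsd}{\leq_{\textup{sd}}}
\newcommand{\cube}{\mathrm{cube}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\free}[1]{K\langle #1\rangle}

\begin{document}

\title[Short proofs for subdirect products]{Short proofs of the Mayr--Ru\v{s}kuc theorems on subdirect products}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mayr and Ru\v{s}kuc related a subdirect product in a congruence permutable variety to its projections onto pairs of factors by means of higher commutators. They also showed that a subdirect product of algebras over a commutative Noetherian ring, whose projections onto pairs have finite co-rank, is finitely generated or finitely presented exactly when its factors are. We give short, self-contained proofs of both theorems and of the companion result on fiber products. The first proof uses nothing about commutators except their definition. The second replaces a Reidemeister--Schreier theorem for rings by a change of basis in the free algebra, and recovers that theorem as a by-product.
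\end{abstract}

\maketitle

\section{Introduction}

A subalgebra $C$ of $A_1\times\dots\times A_n$ that projects onto every factor is called a \emph{subdirect product}; in symbols, $C\leqsd A_1\times\dots\times A_n$. Finiteness properties of the factors need not pass to $C$. For groups, Bridson and Miller~\cite{BM} described when they do so for two factors. Bridson, Howie, Miller and Short~\cite{BHMS} showed that finite presentability is inherited whenever all projections onto pairs of factors have finite index.

Mayr and Ru\v{s}kuc~\cite{MR:GSP} carried these questions over to other algebraic structures. Their principal results are as follows.
\begin{enumerate}[label=\textsf{(S\arabic*)}, leftmargin=12mm]
\item\label{S1} In a congruence permutable variety, a fiber product of two finitely presented algebras is finitely generated if and only if the common quotient is finitely presented \cite[Corollary 3.4]{MR:GSP}.
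\item\label{S2} In such a variety, a subdirect product of $n$ factors is a union of classes of certain $(n-1)$-ary commutators, which depend only on its projections onto pairs. This yields a criterion for finite generation \cite[Theorem 4.1]{MR:GSP}.
\item\label{S3} For algebras over a commutative Noetherian ring $K$, a subdirect product whose projections onto pairs have finite co-rank is finitely generated, or finitely presented, precisely when all its factors are \cite[Theorem 6.8]{MR:GSP}.
\end{enumerate}
The purpose of this note is to simplify the proofs of the main general theorem \ref{S2} and of its sharper counterpart \ref{S3}. The only earlier proofs known to us are the original ones, and each of them draws on a substantial outside result.

The original proof of \ref{S2} computes a commutator inside $C$ and transfers it to a factor by \cite[Lemma 2.3]{MR:GSP}. That lemma contains the fact that higher commutators are preserved by surjective homomorphisms. This fails for general algebras, and for Mal'cev algebras it belongs to the theory developed in \cite{AM,Op,Mo}. We instead verify the term condition directly, by an induction with one application of the Mal'cev term per step.

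The original proof of \ref{S3} rests on the main theorem of a separate paper~\cite{MR:PSS}, according to which finite presentability passes to and from subalgebras of finite co-rank. That theorem extends work of Lewin~\cite{Le} and Voden~\cite{Vo}, and is proved by constructing normal forms and rewriting them. We instead find, inside the preimage of $C$ in a free algebra, a free subalgebra over which the whole free algebra is a free module of finite rank. The rest is elementary module theory.

Section~\ref{sec:prelim} collects the definitions and the textbook facts that we use. The results \ref{S1}, \ref{S2} and \ref{S3} are proved in full in Sections~\ref{sec:two}, \ref{sec:mult} and~\ref{sec:K}, respectively. Borrowed ideas are credited where they occur.

\section{Preliminaries}\label{sec:prelim}

\subsection{Algebras and presentations}

Our terminology follows~\cite{BS}. A variety is congruence permutable if and only if it has a \emph{Mal'cev term}, that is, a term $m$ satisfying $m(x,x,y)=y=m(y,x,x)$. We need two standard facts about finite presentations.
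\begin{enumerate}[label=\textsf{(P\arabic*)}, leftmargin=12mm]
\item\label{P1} Let $A\to B$ be a surjective homomorphism in a variety. If $A$ is finitely generated and $B$ is finitely presented, then the kernel is finitely generated as a congruence (or ideal, or submodule). If $A$ is finitely presented and the kernel is finitely generated, then $B$ is finitely presented.
\item\label{P2} Over any ring, an extension of one finitely presented module by another is finitely presented.
\end{enumerate}

\subsection{Factor kernels}

The \emph{factor kernel} of $C\leqsd A\times B$ on $B$ is the relation
\[ \lambda_B:=\{(b,b') : (a,b),(a,b')\in C \text{ for some } a\in A\}. \]
If $C=\{(a,b): g(a)=h(b)\}$ is the \emph{fiber product} of surjective homomorphisms $g\colon A\to D$ and $h\colon B\to D$, then $\lambda_B=\ker h$, and so $B/\lambda_B\cong D$. The following observation is classical; compare Fleischer's Lemma \cite[Lemma IV.10.1]{BS}.

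\begin{lem}\label{lem:rect}
Let $C\leqsd A\times B$ in a congruence permutable variety. Then $\lambda_B$ is a congruence of $B$. If $(a,b)\in C$ and $(b,b')\in\lambda_B$, then $(a,b')\in C$.
\end{lem}

\begin{proof}
Choose $a'$ with $(a',b),(a',b')\in C$. Then
\[ (a,b')=m\bigl((a,b),(a',b),(a',b')\bigr)\in C. \]
This proves the second assertion, which in turn shows that $\lambda_B$ is transitive. Reflexivity, symmetry and compatibility are clear.
\end{proof}

Now let $C\leqsd A_1\times\dots\times A_n$ in such a variety. Write $\pi_i$ and $\pi_{ij}$ for the projections onto $A_i$ and $A_i\times A_j$, and $c_i$ for $\pi_i(c)$. For $i\neq j$, the factor kernel of $\pi_{ij}(C)$ on $A_j$ is the congruence
\[ \lambda_{ij}:=\{(c_j,c'_j): c,c'\in C,\ c_i=c'_i\}. \]
It is the image of $\ker\pi_i$ under $\pi_j$, with kernels taken in $C$, and its preimage in $C$ is a congruence containing $\ker\pi_i$ and $\ker\pi_j$. Hence $\lambda_{ij}=\pi_j(\ker\pi_i\vee\ker\pi_j)$, which is the definition used in~\cite{MR:GSP}.

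\subsection{Commutators}

We recall Bulatov's higher commutator~\cite{Bu}. Let $\alpha_1,\dots,\alpha_k$ be congruences of $A$. For $a,b\in A$, let $\cube_i(a,b)\colon\{0,1\}^k\to A$ take the value $a$ where $x_i=0$ and the value $b$ where $x_i=1$. The maps $\cube_i(a,b)$ with $i\leq k$ and $(a,b)\in\alpha_i$ generate a subalgebra $M(\alpha_1,\dots,\alpha_k)$ of $A^{\{0,1\}^k}$.

Write $\one$ for a tuple of ones of the appropriate length. The \emph{commutator} $[\alpha_1,\dots,\alpha_k]$ is the least congruence $\theta$ of $A$ such that each $f\in M(\alpha_1,\dots,\alpha_k)$ satisfies the \emph{term condition}
\begin{equation}\label{eq:tc}
f(x,0)\equiv_\theta f(x,1)\text{ for all }x\neq\one
\quad\Longrightarrow\quad
f(\one,0)\equiv_\theta f(\one,1).
\end{equation}

\section{Two factors}\label{sec:two}

The result \ref{S1} is part (b) of the next statement. The generators are those of \cite[Proposition 3.3]{MR:GSP}, but applying Lemma~\ref{lem:rect} to the subalgebra they generate removes the need to calculate with terms.

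\begin{prop}
Let $C\leqsd A\times B$ in a congruence permutable variety.
\begin{enumerate}[label=\textup{(\alph*)}, leftmargin=10mm]
\item If the algebras $A,B$ and the congruence $\lambda_B$ are finitely generated, then so is $C$.
\item If $A,B$ are finitely presented, then $C$ is finitely generated if and only if $B/\lambda_B$ is finitely presented.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Lift the generators of $A$ and of $B$ to $C$. For each generating pair $(b,b')$ of $\lambda_B$, add two elements of $C$ of the form $(a,b),(a,b')$. These finitely many elements generate a subdirect product $E\leq C$. Its factor kernel on $B$ is a congruence containing the generating pairs, so it equals $\lambda_B$. Given $(a,b)\in C$, pick $(a,b')\in E$. Then $(b',b)\in\lambda_B$, so $(a,b)\in E$ by Lemma~\ref{lem:rect}.

(b) We use \ref{P1} throughout. If $B/\lambda_B$ is finitely presented, then $\lambda_B$ is finitely generated and (a) applies. If $C$ is finitely generated, then so is the kernel of $C\to A$, and hence so is its image $\lambda_B$. Thus $B/\lambda_B$ is finitely presented.
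\end{proof}

\section{Several factors in congruence permutable varieties}\label{sec:mult}

We come to \ref{S2}. Our contribution is the proof of part (a); the other two parts are deduced from it as in~\cite{MR:GSP}. The idea of collapsing a cube one direction at a time with a Mal'cev term also underlies Opr\v{s}al's construction of strong cube terms \cite[Lemma 4.1]{Op}.

\begin{thm}[{\cite[Theorem 4.1]{MR:GSP}}]\label{thm:mult}
Suppose that $C\leqsd A_1\times\dots\times A_n$ in a congruence permutable variety, where $n\geq2$. Put
\[ \gamma_j:=[\lambda_{1j},\dots,\lambda_{j-1,j},\lambda_{j+1,j},\dots,\lambda_{nj}],
\qquad \gamma:=\gamma_1\times\dots\times\gamma_n. \]
\begin{enumerate}[label=\textup{(\alph*)}, leftmargin=10mm]
\item Every $\gamma$-class that meets $C$ is contained in $C$.
\item A subalgebra $D\leq A_1\times\dots\times A_n$ contains $C$ provided that $C/\gamma\subseteq D/\gamma$ and $\pi_{ij}(D)=\pi_{ij}(C)$ for all $i<j$.
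\item For $C$ to be finitely generated it is necessary and sufficient that $C/\gamma$ and all $\pi_{ij}(C)$ with $i<j$ be finitely generated.
\end{enumerate}
\end{thm}

\begin{proof}
(a) We may change one entry at a time, and by moving the factor concerned to the end we may assume that it is the last entry. Let $k:=n-1$ and
\[ \theta:=\{(c_n,c'_n): c,c'\in C,\ c_i=c'_i\text{ for all } i\leq k\}. \]
By Lemma~\ref{lem:rect}, $\theta$ is a congruence of $A_n$, and $C$ is closed under changing the last entry within its $\theta$-class. So it suffices to prove $\gamma_n\leq\theta$, and for this to verify \eqref{eq:tc} for all $f\in M(\lambda_{1n},\dots,\lambda_{kn})$.

For $1\leq\ell\leq k$, call a map $F\colon\{0,1\}^\ell\to C$ \emph{flat} if, for every $i\leq k$, its component $F_i:=\pi_iF$ does not depend on the variable $x_{\min(i,\ell)}$. Every $f\in M(\lambda_{1n},\dots,\lambda_{kn})$ equals $F_n$ for some flat $F\colon\{0,1\}^k\to C$. Indeed, each generator is the last component of a map $\cube_i(c,c')$ with $c,c'\in C$ and $c_i=c'_i$. Such a map is flat, and flatness is preserved by pointwise operations.

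We now show by induction on $\ell$ that $F_n$ satisfies \eqref{eq:tc} whenever $F$ is flat. For $\ell=1$, the elements $F(0)$ and $F(1)$ agree in their first $k$ entries, so $F_n(0)\equiv_\theta F_n(1)$. Let $\ell>1$, and suppose that $F_n(x,0)\equiv_\theta F_n(x,1)$ for all $x\neq\one$. Set $c:=F(\one,0)$ and
\[ G(x):=m\bigl(F(x,1),F(x,0),c\bigr)\qquad\bigl(x\in\{0,1\}^{\ell-1}\bigr). \]
For $i<\ell$ the component $G_i$ does not depend on $x_i$. For $\ell\leq i\leq k$ we have $F_i(x,1)=F_i(x,0)$, so $G_i$ is constant. Thus $G$ is flat. Moreover $G_n(x)\equiv_\theta c_n$ for all $x\neq\one$, and so the induction hypothesis gives $G_n(\one)\equiv_\theta c_n$ as well. Since $G(\one)=F(\one,1)$, this says that $F_n(\one,1)\equiv_\theta F_n(\one,0)$, as required.

(b) The algebra $D$ is subdirect and has the same congruences $\lambda_{ij}$ as $C$. By (a) it contains every $\gamma$-class that it meets, and by assumption it meets the class of each element of $C$.

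(c) The algebras $C/\gamma$ and $\pi_{ij}(C)$ are homomorphic images of $C$, which gives necessity. If they are all finitely generated, then some finitely generated $D\leq C$ maps onto each of them, and $D=C$ by (b).
\end{proof}

\section{$K$-algebras}\label{sec:K}

In this section $K$ is a commutative Noetherian ring with $1$, and $K$-algebras are associative but need not have an identity. A submodule has \emph{finite co-rank} if the quotient by it is a finitely generated $K$-module. The free $K$-algebra $\free{X}$ has the non-empty words over $X$ as a basis, and $\free{X}^1$ is obtained by including the empty word.

We start with a version of the familiar presentation of an algebra by a multiplication table; see \cite[Theorem VI.3.17]{LQ} for the commutative case.

\begin{lem}\label{lem:table}
Let $U$ be a finite subset of a $K$-algebra $R$, and let $S:=\free{U}^1$ act on $R$ by left multiplication. If $R$ is finitely presented as an $S$-module, then it is finitely presented as a $K$-algebra.
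\end{lem}

\begin{proof}
Choose a finite set $Y\supseteq U$ that generates the $S$-module $R$, and let $\psi\colon\free{Y}\to R$ be the evaluation homomorphism. It maps the $S$-module $E:=\sum_{y\in Y}Sy\subseteq\free{Y}$ onto $R$. By \ref{P1}, the $S$-module $E\cap\ker\psi$ has a finite generating set $W$. For $y,z\in Y$ choose $e_{yz}\in E$ with $\psi(e_{yz})=\psi(yz)$. Let $H\subseteq\ker\psi$ be the ideal generated by $W$ and all $yz-e_{yz}$.

For $s\in S$ we have $syz\equiv se_{yz}\pmod H$. So $E+H$ contains $Y$ and is closed under right multiplication by $Y$, whence $E+H=\free{Y}$. It follows that $\ker\psi=(E\cap\ker\psi)+H=H$, a finitely generated ideal.
\end{proof}

The next proposition is the heart of the matter. Products of elements with prescribed leading words are used in \cite[Section 5]{MR:PSS} to prove finite generation. The point here is that leading words of a single length $d$ give a \emph{basis}, which controls the relations too. The subalgebra $S$ below is a perturbation of the $d$-th Veronese subalgebra, a standard tool for graded algebras. The last step of the proof is a version of \cite[Lemma 4]{Vo}.

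\begin{prop}\label{prop:key}
Let $P$ be a finitely generated $K$-algebra with a right ideal $L$ of finite co-rank, and let $C\leq P$ contain $L^k$ for some $k\geq1$. Then $C$ is finitely generated, and it is finitely presented if and only if $P$ is.
\end{prop}

\begin{proof}
Write $P=F/N$ and $C=R/N$, where $F=\free{X}$ with $X$ finite. Choose $e\geq1$ such that $P/L$ is spanned by the images of words of length less than $e$. Then for every word $w$ of length $e$, some polynomial of the form $w+(\text{shorter words})$ maps into $L$. Multiplying these $k$ at a time, we obtain for every word $w$ of length $d:=ke$ a polynomial
\[ u_w=w+(\text{shorter words}) \]
that maps into $L^k$. Since $L^k$ is a right ideal, $u_wF^1\subseteq R$.

Let $U$ be the set of all $u_w$, and let $V$ be the set of words of length less than $d$, including the empty word. Each word factors uniquely as $w_1\cdots w_rv$ with $r\geq0$, all $w_i$ of length $d$, and $v\in V$. The corresponding product
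\begin{equation}\label{eq:basis}
u_{w_1}\cdots u_{w_r}v
\end{equation}
differs from that word by shorter words. By triangularity, the products \eqref{eq:basis} form a $K$-basis of $F^1$. In particular, $U$ freely generates a subalgebra $S=\free{U}^1$ of $F^1$. Factoring words from the other end as well, we get
\begin{equation}\label{eq:sides}
F^1=\sum_{v\in V}Sv=\sum_{v\in V}vS .
\end{equation}

The products \eqref{eq:basis} with $r\geq1$ span
\[ Q:=\sum_{u\in U}uF^1=\bigoplus_{u\in U,\ v\in V}Suv\subseteq R, \]
which is a free left $S$-module of finite rank. The quotient $R/Q$ is annihilated by $U$ and embeds in $F^1/Q\cong K^V$. As $K$ is Noetherian, $R/Q$ has a finite presentation as a $K$-module. Adding the relations $uz=0$, for $u\in U$ and each generator $z$, gives a finite presentation as an $S$-module. By \ref{P2} and Lemma~\ref{lem:table}, $R$ is therefore a finitely presented $K$-algebra. In particular $C$ is finitely generated.

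By \ref{P1}, it remains to show that $N$ is finitely generated as an ideal of $F$ if and only if it is so as an ideal of $R$. Generators over $R$ certainly generate over $F$. Conversely, if a finite set $Z$ generates $N$ over $F$, then \eqref{eq:sides} gives
\[ N=\sum_{z\in Z}F^1zF^1=\sum_{z\in Z}\ \sum_{v,v'\in V}S\,(vzv')\,S. \]
Since $S\subseteq K+R$, the finitely many elements $vzv'\in N$ generate $N$ over $R$.
\end{proof}

To deduce \ref{S3} we multiply elements from the projection kernels, as in \cite[Lemma 6.7]{MR:GSP}.

\begin{thm}[{\cite[Theorem 6.8]{MR:GSP}}]\label{thm:K}
Suppose that $C\leqsd A_1\times\dots\times A_n$ for $K$-algebras $A_1,\dots,A_n$, where $n\geq2$, and that each $\pi_{ij}(C)$ with $i<j$ has finite co-rank in $A_i\times A_j$. Then $C$ is finitely generated exactly when every $A_i$ is, and finitely presented exactly when every $A_i$ is.
\end{thm}

\begin{proof}
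Each of the four conditions implies that all $A_i$ are finitely generated, so assume this. Then $P:=A_1\times\dots\times A_n$ is generated by the union of their generating sets. Also, $P$ is finitely presented if and only if all $A_i$ are (cf.~\cite{MR:FPD}). For one direction, combine presentations of the factors and add $xy=0$ for all generators $x,y$ of different factors. For the other, note that the kernel of $P\to A_i$ is generated by the generators of the remaining factors. It therefore suffices to find an ideal $L$ as in Proposition~\ref{prop:key}.

For $i\neq j$, the ideal $I_{ij}:=\{c_j: c\in C,\ c_i=0\}$ of $A_j$ is the kernel of the natural $K$-linear map $A_j\to(A_i\times A_j)/\pi_{ij}(C)$. As $K$ is Noetherian, $I_{ij}$ has finite co-rank in $A_j$, and hence so has $L_j:=\bigcap_{i\neq j}I_{ij}$. Thus $L:=L_1\times\dots\times L_n$ is an ideal of finite co-rank in $P$.

Fix $j$, and take elements $a_i\in L_j$ for $i\neq j$. Each $a_i$ is the $j$-th entry of an element of $C$ whose $i$-th entry is $0$. The product of these $n-1$ elements of $C$ has $\prod_{i\neq j}a_i$ in position $j$ and $0$ everywhere else. Hence $L^{n-1}=L_1^{n-1}\times\dots\times L_n^{n-1}\subseteq C$, and Proposition~\ref{prop:key} applies.
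\end{proof}

\begin{rem}
Proposition~\ref{prop:key} also gives the theorem on which the original proof depends, namely \cite[Theorem 1.1]{MR:PSS}: if $B\leq A$ has finite co-rank, then $A$ is finitely presented if and only if $B$ is. Either condition makes $A$ finitely generated. Adapting \cite[Lemma 1]{Le}, put $L:=\{b\in B: bA\subseteq B\}$. This is a right ideal of $A$. It has finite co-rank because $B/L$ embeds, by left multiplication, in the finitely generated $K$-module $\operatorname{End}_K(A/B)$. Now apply the proposition with $k=1$.
\end{rem}

\end{document}
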